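\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the absence of splash singularities]{A short proof of the absence of ``splash'' singularities for two-fluid interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fefferman--Ionescu--Lie that a locally smooth interface between two irrotational planar fluids of positive density cannot touch itself in finite time. The proof uses a Riccati inequality on the interface and the maximum principle, with a quadratic polynomial as barrier. It also shows that the chord-arc constant decays at most exponentially in time, and that no initial bound on the second velocity field is needed.
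\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper concerns the self-intersection of the interface between two ideal fluids in the plane, under gravity and surface tension. Fefferman--Ionescu--Lie \cite{FIL} proved that self-intersection cannot occur while the interface and the velocity of one fluid on it remain smooth. We give an elementary proof of their theorem, in a slightly stronger form.

We identify $\R^2$ with $\C$, so that $\xi\cdot\eta=\mathrm{Re}(\xi\overline{\eta})$. At each time $t\in[0,T]$ the interface is an embedded curve $\Gamma_t=\{z(\alpha,t):\alpha\in\R\}$. Its complement consists of two domains $\Omega^1(t)$ and $\Omega^2(t)$, each with boundary $\Gamma_t$. The first contains a lower half-plane and the second an upper half-plane. The fluid in $\Omega^j(t)$ has constant density $\rho^j$, velocity $u^j$ and pressure $P^j$, and we write
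\begin{equation*}
v^j(\alpha,t):=u^j(z(\alpha,t),t).
\end{equation*}
The equations of motion are, for $j\in\{1,2\}$,
\begin{equation}\label{syst}
\begin{cases}
\rho^j(\partial_tu^j+[u^j\cdot\nabla]u^j)=-\nabla P^j-g\rho^je_2&\text{ in }\Omega^j(t),\\
\mathrm{div}\,u^j=\mathrm{curl}\,u^j=0&\text{ in }\Omega^j(t),\\
(z_t-v^j)\cdot iz_\alpha=0&\text{ on }\Gamma_t,\\
P^2-P^1=-\sigma\kappa&\text{ on }\Gamma_t.
\end{cases}
\end{equation}
Here $g,\sigma\geq0$ are constants and $\kappa=(iz_\alpha\cdot z_{\alpha\alpha})/|z_\alpha|^3$ is the curvature. As in \cite{FIL}, solutions are classical: up to the interface, $u^j$ is $C^1$ in space and time and $P^j$ is $C^1$ in space. No bounds on these derivatives are assumed. The flow is periodic, with finite energy per period:
\begin{equation}\label{per}
\begin{split}
&z(\alpha+2\pi,t)=z(\alpha,t)+2\pi,\qquad u^j(\zeta+2\pi,t)=u^j(\zeta,t),\\
&u^j(t)\in L^2\big(\Omega^j(t)\cap([0,2\pi]\times\R)\big).
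\end{split}
\end{equation}

We first review the earlier work on this question.

\subsubsection{One fluid} When $\rho^2=0$, a locally smooth interface can touch itself in finite time. These ``splash'' singularities were constructed by Castro--C\'ordoba--Fefferman--Gancedo--G\'omez-Serrano \cite{CCFGG}. Coutand--Shkoller \cite{CS1} extended the construction to three dimensions and to flows with vorticity.

\subsubsection{Two fluids} We know of two proofs that this does not happen when both densities are positive. The argument of \cite{FIL} bounds the vorticity on the interface by means of a Burgers equation. It then estimates the relative velocity of two nearby arcs from the Birkhoff--Rott integral, using an adapted norm and a commutator estimate.\footnote{We neither use nor reprove that fixed-time estimate. In the arXiv version of \cite{FIL}, the substitution in subsection 2.4 has Jacobian $\beta_m'$ in place of $|\beta_m'|$, although $\beta_1'\beta_2'<0$. This appears to affect the sign in the operator $I+4M^2$ of section 3 there. We have not checked the journal version on this point.} Bulut \cite{Bu} and Hao \cite{Ha} adapted this scheme to problems in which one fluid is viscous.

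The second proof, due to Coutand--Shkoller \cite{CS2}, is the closest to ours. It gives a qualitative result, under somewhat different hypotheses. Assuming that a splash occurs, they derive a Riccati equation for the tangential derivative of the vorticity and find blow-up rates for the components of the velocity gradient. A detailed study of the way the two arcs approach each other then leads to a contradiction.

\subsubsection{Related results} C\'ordoba--Enciso--Grubic \cite{CEG} constructed stationary self-intersecting two-fluid interfaces, with less regularity than is assumed here. Gancedo--Strain \cite{GS} excluded splash singularities for SQG fronts and for the Muskat problem.

\subsection{The main theorem} Define the chord-arc function by
\begin{equation*}
F(z)(\alpha,\beta,t):=\frac{|z(\alpha,t)-z(\beta,t)|}{|\alpha-\beta|}\quad\text{ if }\alpha\neq\beta,\qquad F(z)(\alpha,\alpha,t):=|z_\alpha(\alpha,t)|.
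\end{equation*}

\begin{theorem}\label{MainThm}
Let $\rho^1,\rho^2>0$, and let $(z,u^1,u^2)$ be a solution of \eqref{syst}--\eqref{per} on $[0,T]$ such that $z(\cdot,t)$ is injective for every $t\in[0,T]$. Suppose that, for some $A\geq1$,
\begin{equation}\label{smooth}
\|z(\alpha,t)-(\alpha,0)\|_{C^4(\R\times[0,T])}\leq A,\qquad |z_\alpha|\geq1/A,\qquad\|v^1\|_{C^3(\R\times[0,T])}\leq A,
\end{equation}
and
\begin{equation}\label{init}
\inf_{\alpha,\beta\in\R}F(z)(\alpha,\beta,0)\geq1/A.
\end{equation}
Then there is a constant $C$, depending only on $A,\sigma,g,\rho^1,\rho^2$, such that
\begin{equation}\label{quant}
\inf_{\alpha,\beta\in\R}F(z)(\alpha,\beta,t)\geq C^{-1}e^{-Ct}\qquad\text{ for all }t\in[0,T].
\end{equation}
\end{theorem}

In particular, if \eqref{smooth} and \eqref{init} hold uniformly on the compact subintervals of a bounded interval $[0,T_\ast)$, then no self-intersection can form at time $T_\ast$.

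\begin{remark}
(i) Theorem \ref{MainThm} contains \cite[Theorem 1.1]{FIL}, since the qualitative assumption $\inf F(z)>0$ made there implies injectivity. That theorem also assumes $|v^2(\cdot,0)|\leq A$, which we do not need, and the rate stated in \cite[Remark 1.2]{FIL} is double exponential.

(ii) The dynamical equations and the positivity of the densities are used only in Lemma \ref{strain}. From there on the two fluids are treated alike.
\end{remark}

\subsubsection{The idea of the proof} A thin layer of incompressible fluid can become thinner only by stretching lengthwise. Particles on the interface never collide, and this forces the rate of stretching along the interface to lie between $-C-1/(T-t)$ and $C+1/t$. The two-sided bound controls the velocity gradient everywhere, but only by $C/(T-t)$ as $t\to T$. The upper bound does not degenerate as $t\to T$, and a barrier carries it into a gap of width $d$, with an error of $Cd/(T-t)$. This error is bounded until time $T-d(T)$, because the interface moves with bounded speed. In the remaining time the gap can shrink only by a bounded factor.

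Several ingredients are borrowed. The Burgers structure on the interface, and the scheme of following a closest pair of points, come from \cite{FIL}. The Riccati equation, the bound on the normal component of $\partial_sv$, and the use of the maximum principle for the velocity gradient appear in \cite[sections 4 and 5]{CS2}. The one-sided bound is Oleinik's estimate \cite{Ol}, and the barrier is of the kind used for boundary gradient estimates \cite[Chapter 14]{GT}. The step that we believe to be new is their combination in Proposition \ref{TechProp}. It replaces both the singular integral estimates of \cite{FIL} and the blow-up analysis of \cite{CS2}. No result from these works is used in the proof.

\subsubsection{Notation} We write $X\lesssim Y$ if $X\leq CY$. Constants depend only on $A,\sigma,g,\rho^1,\rho^2$, and never on $T$. The unit tangent is $\tau:=z_\alpha/|z_\alpha|$, and $\partial_s:=|z_\alpha|^{-1}\partial_\alpha$ is the derivative in arclength. We set $X_+:=\max(X,0)$.

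In section \ref{prelim} we estimate the velocity gradient. Section \ref{MainProp} contains the barrier argument, and in section \ref{completion} we integrate the resulting inequality for the width of the gap.

\section{Proof of the main theorem, I: bounds on the velocity gradient}\label{prelim}

Throughout this section and the next, $j\in\{1,2\}$ is arbitrary and is usually omitted. By the third equation in \eqref{syst},
\begin{equation}\label{mu}
v=z_t+\mu z_\alpha,\qquad\text{ where }\quad\mu:=\frac{(v-z_t)\cdot z_\alpha}{|z_\alpha|^2}
\end{equation}
is $C^1$ and periodic in $\alpha$. We define real functions $a$ and $b$ by
\begin{equation*}
\partial_sv=(a+ib)\tau.
\end{equation*}
Thus $a=\tau\cdot\partial_sv$ is the rate at which the fluid stretches along the interface.

\subsection{The rate of stretching}

\begin{lemma}\label{strain}
There is a constant $\Lambda>0$ such that, for all $\alpha\in\R$ and $t\in(0,T)$,
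\begin{equation}\label{oleinik}
-\Lambda-\frac{1}{T-t}\leq a(\alpha,t)\leq\Lambda+\frac1t.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{strain}] Consider the tangential accelerations $h^j:=\tau\cdot(v^j_t+\mu^jv^j_\alpha)$. By \eqref{mu}, $v_t+\mu v_\alpha$ is the trace of $\partial_tu+[u\cdot\nabla]u$ on the interface. So the Euler equations and the pressure condition give
\begin{equation*}
\rho^2h^2-\rho^1h^1=\sigma\partial_s\kappa-g(\rho^2-\rho^1)\,\tau\cdot e_2.
\end{equation*}
By \eqref{smooth}, both $h^1$ and the right-hand side have bounded $\alpha$-derivatives. Since $\rho^2>0$, we have $|\partial_\alpha h^j|\lesssim1$ for both values of $j$.

We now compute the acceleration of a particle in terms of arclength. Let $S(\alpha,t):=\int_0^\alpha|z_\alpha(\beta,t)|\,d\beta$, so that
\begin{equation}\label{S}
S_\alpha=\tau\cdot z_\alpha,\qquad S_{\alpha\alpha}=\tau\cdot z_{\alpha\alpha},\qquad S_{\alpha t}=\tau\cdot z_{\alpha t}.
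\end{equation}
The solutions of $\dot\alpha=\mu(\alpha,t)$ are $C^2$, exist on all of $[0,T]$, and do not cross. Along any of them $\frac{d}{dt}z=v$, so $\tau\cdot\frac{d^2}{dt^2}z=h$. Also
\begin{equation*}
\frac{d^2}{dt^2}z=z_{tt}+2\dot\alpha z_{\alpha t}+\dot\alpha^2z_{\alpha\alpha}+\ddot\alpha z_\alpha,
\end{equation*}
and the same formula holds with $S$ in place of $z$. Comparing the two by means of \eqref{S}, we find
\begin{equation*}
\frac{d^2}{dt^2}S(\alpha(t),t)=f(\alpha(t),t),\qquad f:=h+S_{tt}-\tau\cdot z_{tt}.
\end{equation*}
Since $f_\alpha=h_\alpha+\partial_t^2|z_\alpha|-\partial_\alpha(\tau\cdot z_{tt})$, there is a constant $\Lambda>0$ with $|\partial_sf|\leq\Lambda^2$.

Take two solutions $\alpha_1(t)<\alpha_2(t)$, and let $\ell(t):=S(\alpha_2(t),t)-S(\alpha_1(t),t)>0$ be the length of the arc between them. Then $|\ddot\ell|\leq\Lambda^2\ell$, so $R:=\dot\ell/\ell$ satisfies
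\begin{equation}\label{riccati}
\dot R\leq\Lambda^2-R^2\qquad\text{ on }[0,T].
\end{equation}
Suppose that $R(t)>\Lambda$. As $R$ decreases wherever it exceeds $\Lambda$, we have $R>\Lambda$ on $[0,t]$. There \eqref{riccati} gives $\frac{d}{dt}(R-\Lambda)^{-1}\geq1$, and hence $(R(t)-\Lambda)^{-1}\geq t$. In all cases, therefore, $R(t)\leq\Lambda+1/t$. The function $-R(T-t)$ also satisfies \eqref{riccati}, so $R(t)\geq-\Lambda-1/(T-t)$.

Finally, \eqref{mu} and \eqref{S} give $\partial_\alpha(S_t+\mu S_\alpha)=\tau\cdot v_\alpha=a|z_\alpha|$. Thus $\dot\ell=\int_{\alpha_1}^{\alpha_2}a|z_\alpha|\,d\alpha$, and $R(t)$ is the mean value of $a$ over the arc. At a given time $t$ the endpoints of the arc can be prescribed freely. Shrinking it to a point proves \eqref{oleinik}.
\end{proof}

\subsection{The full gradient} Fix $t$. By the second line of \eqref{syst}, $w:=\overline{u}$ is holomorphic in $\Omega(t)$, and $w'$ is continuous up to $\Gamma_t$. Differentiating $w(z)=\overline{v}$ along the interface gives
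\begin{equation}\label{trace}
w'=(a-ib)\,\overline{\tau}^{\,2}\qquad\text{ on }\Gamma_t.
\end{equation}

\begin{lemma}\label{grad}
For $t\in(0,T)$ we have
\begin{equation*}
m(t):=\sup_{\Gamma_t}\,(a_++|b|)\lesssim1+\frac1t,\qquad M(t):=\sup_{\Omega(t)}|w'|\lesssim1+\frac1t+\frac1{T-t}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{grad}] By \eqref{per} and the mean value property on unit discs, $w(\zeta)$ and $w'(\zeta)$ tend to $0$ uniformly as $|\mathrm{Im}\,\zeta|\to\infty$. Apply Cauchy's theorem on the cylinder $\C/2\pi\mathbb{Z}$, between $\Gamma_t$ and a horizontal circle that tends to infinity. This gives
\begin{equation*}
\int_0^{2\pi}v\cdot z_\alpha\,d\alpha=\mathrm{Re}\int_0^{2\pi}w(z)z_\alpha\,d\alpha=0.
\end{equation*}
Hence the periodic function $U:=\tau\cdot v$ vanishes at some $\alpha_0$. By \eqref{mu} and \eqref{oleinik},
\begin{equation*}
U_\alpha=a|z_\alpha|+\tau_\alpha\cdot z_t\leq C(1+1/t).
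\end{equation*}
Integrating from $\alpha_0$ to $\alpha$, and from $\alpha$ to $\alpha_0+2\pi$, we get $|U|\lesssim1+1/t$. The same bound then holds for $\mu=(U-\tau\cdot z_t)/|z_\alpha|$, and for
\begin{equation*}
b=|z_\alpha|^{-1}\,i\tau\cdot(z_{\alpha t}+\mu z_{\alpha\alpha}).
\end{equation*}
With \eqref{oleinik}, this proves the bound on $m$ and bounds $|w'|=|a-ib|$ on $\Gamma_t$. Since $w'$ is periodic and vanishes at infinity, the maximum principle gives the bound on $M$.
\end{proof}

\section{The main proposition}\label{MainProp}

Fix $r=r(A)\in(0,1]$ so small that $|\kappa|\leq1/(100r)$ on $\R\times[0,T]$. The main result of this section limits the speed at which a narrow gap can close.

\begin{proposition}\label{TechProp}
Let $t\in(0,T)$, and let $p,q\in\Gamma_t$ satisfy $0<d:=|q-p|<r$. Suppose that the open segment from $p$ to $q$ lies in $\Omega(t)$ and is normal to $\Gamma_t$ at $p$. Then, with $\nu:=(q-p)/d$,
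\begin{equation}\label{closing}
\nu\cdot[u(q,t)-u(p,t)]\geq-Cd\Big(1+\frac1t+\frac{d}{T-t}\Big).
\end{equation}
\end{proposition}

Let $\tau_0:=-i\nu$, which is tangent to $\Gamma_t$ at $p$, and introduce coordinates by $\zeta=p+(x+iy)\tau_0$. The segment becomes $\{x=0,\,0<y<d\}$. We need one geometric fact.

\begin{lemma}\label{geom}
The curve $\Gamma_t$ contains a graph $\{y=\phi(x),\,|x|\leq5r\}$ with $|\phi(x)|\leq x^2/(8r)$. Moreover, $|\partial_sy|\leq|\partial_sx|$ at every point of $\Gamma_t$ in the square $\{|x|,|y|\leq r\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{geom}] Within arclength $10r$ of $p$ the tangent turns by at most $1/10$. So this arc contains a graph over $|x|\leq5r$ with $\phi(0)=\phi'(0)=0$, $|\phi'|\leq1/8$ and $|\phi''|\leq2\sup|\kappa|\leq1/(4r)$. This gives the first claim.

Suppose that $|\partial_sy|>|\partial_sx|$ at some point of $\Gamma_t$ in the square. Within arclength $4r$ of that point we have $|x|\leq5r$ and $|\partial_sy|\geq1/\sqrt2-1/25>2/3$, so
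\begin{equation*}
|\partial_s(y-\phi(x))|\geq2/3-1/8>1/2.
\end{equation*}
At the point itself $|y-\phi(x)|<2r$. Hence $y-\phi(x)$ vanishes somewhere on this second arc, which therefore crosses the graph transversally. This contradicts the injectivity of $z(\cdot,t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TechProp}] Let $m=m(t)$ and $M=M(t)$ be as in Lemma \ref{grad}. We compare the harmonic functions
\begin{equation*}
H:=\mathrm{Re}(\tau_0^2w')\qquad\text{ and }\qquad B:=x^2-y^2+2ry
\end{equation*}
on the bounded open set $Q\cap\Omega(t)$, where $Q:=\{|x|<r,\ \phi(x)<y<r\}$.

The function $2ry-y^2$ is increasing for $y\leq r$, and $y\geq-x^2/(8r)$ on $\overline{Q}$. It follows that $B\geq x^2/2$ on $\overline{Q}$. Also $B\geq r^2$ when $y=r$. Thus $B\geq0$ on $\overline{Q}$, and $B\geq r^2/2$ on the top and the two sides of $Q$.

At a point of $\Gamma_t\cap\overline{Q}$, write $\tau=e^{i\theta}\tau_0$. Lemma \ref{geom} says that $\cos2\theta\geq0$. So, by \eqref{trace},
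\begin{equation*}
H=a\cos2\theta-b\sin2\theta\leq a_++|b|\leq m.
\end{equation*}
The bottom of $Q$ is part of $\Gamma_t$. Every other boundary point of $Q\cap\Omega(t)$ therefore lies on the top or the sides of $Q$, where $H\leq M\leq2MB/r^2$. By the maximum principle,
\begin{equation*}
H\leq m+2MB/r^2\qquad\text{ in }Q\cap\Omega(t).
\end{equation*}
On the segment this gives $H\leq m+4My/r$. Since $\nu\cdot u=\mathrm{Re}(\nu w)$ and $\nu^2=-\tau_0^2$, we conclude that
\begin{equation*}
\nu\cdot[u(q,t)-u(p,t)]=-\int_0^dH(p+y\nu)\,dy\geq-md-2Md^2/r.
\end{equation*}
The bound \eqref{closing} follows from Lemma \ref{grad} and $d\leq1$.
\end{proof}

\section{Proof of the main theorem, II: the width of the gap}\label{completion}

By \eqref{smooth} and Taylor's formula, there is $\delta=\delta(A)\in(0,1)$ such that
\begin{equation}\label{local}
F(z)(\alpha,\beta,t)\geq\frac1{2A}\qquad\text{ if }|\alpha-\beta|\leq2\delta\text{ or }|\alpha-\beta|\geq4A.
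\end{equation}
Define
\begin{equation*}
d(t):=\min_{|\alpha-\beta|\geq\delta}|z(\alpha,t)-z(\beta,t)|,\qquad d_0:=\min\Big(r,\frac{\delta}{2A}\Big).
\end{equation*}
The minimum is attained, by periodicity and \eqref{local}, and it is positive by injectivity. From \eqref{smooth}, \eqref{init} and \eqref{local} we have
\begin{equation}\label{dfacts}
|d(t)-d(t')|\leq2A|t-t'|,\qquad d(0)\geq\frac\delta A,\qquad F(z)(\alpha,\beta,t)\geq\frac{\min(1,d(t))}{4A}.
\end{equation}

\begin{lemma}\label{ode}
For almost every $t\in(0,T)$ with $d(t)<d_0$,
\begin{equation}\label{dineq}
d'(t)\geq-Cd(t)\Big(1+\frac{d(t)}{T-t}\Big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ode}] Since $d$ is Lipschitz, we may assume that $d'(t)$ exists. Let $p=z(\alpha,t)$ and $q=z(\beta,t)$ realize the minimum, and set $\nu:=(q-p)/d(t)$. Because $d(t)<\delta/(2A)$, \eqref{local} forces $|\alpha-\beta|>2\delta$. So the minimum is an interior one, and $\nu$ is normal to $\Gamma_t$ at both $p$ and $q$.

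The open segment from $p$ to $q$ does not meet $\Gamma_t$. Indeed, a point $z(\gamma,t)$ on it would be at distance less than $d(t)$ from both $p$ and $q$, while at least one of $|\gamma-\alpha|$ and $|\gamma-\beta|$ exceeds $\delta$. So the segment lies in $\Omega^j(t)$ for some $j$.

The nonnegative function $t'\mapsto|z(\beta,t')-z(\alpha,t')|-d(t')$ vanishes at $t'=t$, and hence so does its derivative. Since $z_t-v^j$ is tangent to $\Gamma_t$,
\begin{equation*}
d'(t)=\nu\cdot[z_t(\beta,t)-z_t(\alpha,t)]=\nu\cdot[u^j(q,t)-u^j(p,t)].
\end{equation*}
Finally, \eqref{dfacts} and $d(t)<\delta/(2A)$ imply $t\geq\delta/(4A^2)$. Thus \eqref{dineq} follows from Proposition \ref{TechProp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}] Let $t_\ast:=\max(T-d(T),0)$. For $0<t<t_\ast$ we have
\begin{equation*}
d(t)\leq d(T)+2A(T-t)\leq(1+2A)(T-t).
\end{equation*}
So Lemma \ref{ode} gives $d'\geq-Cd$ at almost every $t\in(0,t_\ast)$ with $d(t)<d_0$. Recall that $d(0)>d_0$. If $d(t_\ast)<d_0$, we integrate this inequality from the last time before $t_\ast$ at which $d=d_0$. In either case $d(t_\ast)\geq d_0e^{-CT}$. Therefore
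\begin{equation*}
d_0e^{-CT}\leq d(t_\ast)\leq d(T)+2A(T-t_\ast)\leq(1+2A)\,d(T).
\end{equation*}
By the last inequality in \eqref{dfacts}, this proves \eqref{quant} at time $T$. The hypotheses hold on every shorter interval $[0,t]$ with the same $A$, so \eqref{quant} holds for all $t\in[0,T]$.
\end{proof}

\end{document}
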